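\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Elementary approach to $q$PVI]
{An elementary approach to the tau function formula for the $q$-Painlev\'e VI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jimbo, Nagoya and Sakai expressed the general solution of the $q$-Painlev\'e VI
equation through four series of Nekrasov type. Their proof rests on the braiding of
$q$-conformal blocks and takes convergence as a hypothesis. We give a short
elementary proof. The associated Riemann problem is solved by adding one particle to a
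configuration and expanding one theta quotient in partial fractions. We also prove
that the series converge.
\end{abstract}
\maketitle

\section{Introduction}

Gamayun, Iorgov and Lisovyy \cite{GIL} found that the generic tau function of the sixth
Painlev\'e equation is an explicit sum over an integer and a pair of partitions. Their
formula has been derived from the braiding of degenerate fields \cite{ILT}, from
bilinear relations between conformal blocks \cite{BS}, and from the minor expansion of a
Fredholm determinant \cite{GL}.

For the $q$-Painlev\'e VI ($q$PVI) equation of \cite{JS}, the corresponding result is
due to Jimbo, Nagoya and Sakai \cite[Theorem 3.3]{JNS}. They build primary fields from
intertwiners of a toroidal algebra, and prove a braiding relation by an induction on four
partitions which uses six identities between Nekrasov factors. Convergence is assumed
there, as it is in the higher rank version \cite{N}; for convergence in other ranges of
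parameters see \cite{FM}. Two further routes have been explored since. The Fredholm
determinant method was carried through for $q$PIII$_3$ in \cite{G}. For $q$PVI it gives
formulas of the same shape \cite{DR}, but the relation of the determinant to the series
of \cite{JNS} is left open in that paper. The approach of \cite{St} starts from
conjectural blowup relations.

Our purpose is to prove the theorem of \cite{JNS} directly from the definition of the
series. We use no vertex operators, five point blocks or Fredholm determinants, and
there is no induction on partitions.

The method is as follows. Each term of the tau function is the weight of a finite
configuration of particles and holes. Inserting a rational function of $q^u$ into the sum
of the weights, we get two scalar functions $f(u)$ and $g(u)$. Up to explicit factors,
$f(u)$ and $g(-u)$ agree on two lattices, because the configurations contributing to them
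differ by one particle. The common values are the Laurent coefficients of the solution
of the Riemann problem in an annulus. A partial fraction expansion continues this solution
to $x=\infty$ when applied to $f$, and to $x=0$ when applied to $g$. Its leading
coefficients at these two points are special values of $f$ and $g$, and these are the
four tau functions. The outcome is Theorem \ref{thm:main}, which holds on a larger domain
than that of \cite{JNS} and needs no convergence hypothesis. We do not treat the
bilinear equations conjectured in \cite{JNS}.

The ingredients have precedents. The character identity \eqref{char} is well known
\cite{NY}, and product formulas like Lemma \ref{lem:weight} occur in \cite{GL,G}. Sums
like $f$ and $g$ solve discrete Riemann--Hilbert problems in the theory of $L$-ensembles
\cite{B,BoS}, and Fourier transforms of similar observables are related to conformal
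blocks in \cite{JLN}. Interpolation of bilateral sums by theta functions is the mechanism
behind Slater's transformations, see \cite{IN}. The Riemann problem, and the way the
unknowns are read off from its solution, are those of \cite{JS,JNS}. From the Painlev\'e
literature we quote only the fact that the Lax pair of \cite{JS} yields $q$PVI.

In Section 2 we introduce $f$ and $g$ and prove the connection formula for bilateral
sums. In Section 3 we solve the Riemann problem and deduce the theorem. The Appendix
contains the convergence estimate.
\bigskip

\textit{Notation.}\quad
Let $0<|q|<1$ and fix $\log q$. The variables $x,t$ live on the universal cover of
$\C^\times$. We write $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$,
$(a;q,q)_\infty=\prod_{j,k\ge0}(1-aq^{j+k})$, and
\begin{gather*}
\Gamma_q(u)=\frac{(q;q)_\infty}{(q^u;q)_\infty}(1-q)^{1-u},\qquad
G_q(1+u)=\frac{(q^{1+u};q,q)_\infty}{(q;q,q)_\infty}(q;q)_\infty^{u}(1-q)^{-u(u-1)/2},\\
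\vartheta(u)=q^{u(u-1)/2}(q^u,q^{1-u},q;q)_\infty .
\end{gather*}
Several arguments, or a sign $\pm$, inside $(\,\cdot\,;q)_\infty$ or $\vartheta$ denote a
product. We have $\vartheta(u+1)=\vartheta(-u)=-\vartheta(u)$, hence
$\vartheta(\half+u)=\vartheta(\half-u)$. The letters $\e,\delta$ denote signs, which also
label the entries of vectors and matrices; $e_+=(1,0)$ and $e_-=(0,1)$. For $\nu\in\Z$ put
$\nu^+=\max(\nu,0)$. The conjugate of a partition $\lambda$ is $\lambda'$.

\section{Tau functions and bilateral sums}

Fix $s\in\C^\times$ and $\theta_0,\theta_t,\theta_1,\theta_\infty,\sigma\in\C$. We assume
\begin{align}
&\vartheta(2\sigma)\vartheta(2\theta_0)\vartheta(2\theta_\infty)\ne0,\label{gen1}\\
&\vartheta(\theta_1+\e\theta_\infty\pm\sigma)\,\vartheta(\theta_t+\e\theta_0\pm\sigma)\ne0
\qquad(\e=\pm).\label{gen2}
\end{align}
Without \eqref{gen1} the connection matrices of Section 3 are undefined or singular.
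Condition \eqref{gen2} is only a convenience, see Remark \ref{rem:generic}.

\subsection{Tau function}
The Nekrasov factor is
\[
N_{\lambda,\mu}(v)=\prod_{(i,j)\in\lambda}(1-q^{i+j-1-\lambda'_j-\mu_i}v)
\prod_{(i,j)\in\mu}(1-q^{\lambda_i+\mu'_j-i-j+1}v).
\]
Put $\mathcal G_{\lambda,\mu}(u)=G_q(1+u)N_{\lambda,\mu}(q^u)$. The tau function of
\cite{JNS} is
\begin{align}\label{tau}
\tau(\theta_\infty,\theta_0,\sigma)
={}&\sum_{n\in\Z}\ \sum_{\lambda_+,\lambda_-}
s^n\,t^{(\sigma+n)^2-\theta_t^2-\theta_0^2+|\lambda_+|+|\lambda_-|}\\
&\times\prod_{\e,\delta}
\frac{\mathcal G_{\emptyset,\lambda_\e}\bigl(\delta\theta_\infty-\theta_1-\e(\sigma+n)\bigr)\,
\mathcal G_{\lambda_\e,\emptyset}\bigl(\delta\theta_0-\theta_t+\e(\sigma+n)\bigr)}
{\mathcal G_{\lambda_\e,\lambda_\delta}\bigl((\e-\delta)(\sigma+n)\bigr)},\notag
\end{align}
where the dependence on $\theta_1,\theta_t,s,t$ is suppressed. Let
$T(\theta_\infty,\theta_0,\sigma)$ be the same series with $\mathcal G$ replaced by
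\[
E_{\lambda,\mu}(u)=(q^{1+u};q,q)_\infty N_{\lambda,\mu}(q^u).
\]
Count the arguments of $\mathcal G$ in \eqref{tau} positively in the numerator and
negatively in the denominator. They add up to $-4(\theta_1+\theta_t)$, and their squares add
up to $4(\theta_\infty^2+\theta_1^2+\theta_t^2+\theta_0^2)$. Therefore
\begin{equation}\label{tauT}
\tau=c\,(1-q)^{-2\theta_\infty^2-2\theta_0^2}\,T,
\end{equation}
where $c\neq0$ depends only on $q,\theta_1,\theta_t$.

\subsection{Particles and holes}
Let $L=\{\e\sigma+\half+k\mid \e=\pm,\ k\in\Z_{\ge0}\}$. Then $L\sqcup(-L)$ is the union
of the two lattices $\pm\sigma+\half+\Z$. A \emph{configuration} is a pair $X=(P,H)$ of
finite subsets of $L$. Starting from $-L$, add the points $p\in P$ and remove the points
$-h$, $h\in H$. The resulting set can be written uniquely as
\[
\{\sigma_\e+\lambda_{\e,i}-i+\half\mid \e=\pm,\ i\ge1\},\qquad\sigma_\e=\e\sigma+n_\e,
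\]
with integers $n_\pm$ and partitions $\lambda_\pm$. This is the usual bijection given by
Maya diagrams. The \emph{charge} of $X$ is $\#P-\#H=n_++n_-$, and
\[
|X|:=\sum_{p\in P}p+\sum_{h\in H}h
=\half(\sigma_+^2+\sigma_-^2)-\sigma^2+|\lambda_+|+|\lambda_-|.
\]

Call $\alpha=(\alpha_+,\alpha_-)\in\C^2$ \emph{generic} if
$\vartheta(\half+\alpha_\delta\pm\sigma)\ne0$ for both $\delta$. For generic $\alpha,\beta$
define the weight
\begin{equation}\label{W}
W(X;\alpha,\beta,t)=s^{n_+}t^{|X|}\prod_{\e,\delta}
\frac{E_{\emptyset,\lambda_\e}(\alpha_\delta-\half-\sigma_\e)\,
E_{\lambda_\e,\emptyset}(\beta_\delta-\half+\sigma_\e)}
{E_{\lambda_\e,\lambda_\delta}(\sigma_\e-\sigma_\delta)},
\end{equation}
and let $Z_m(\alpha,\beta,\sigma)$ be the sum of these weights over all $X$ of charge $m$.
Term by term we have
\begin{equation}\label{ZT}
Z_0(\alpha,\beta,\sigma)=t^{\theta_t^2+\theta_0^2-\sigma^2}\,T(\theta_\infty,\theta_0,\sigma)
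\quad\text{for}\quad
\alpha_\delta=\half-\theta_1+\delta\theta_\infty,\ \
\beta_\delta=\half-\theta_t+\delta\theta_0 .
\end{equation}
In charge $-1$ we have $\sigma_\e=\e(\sigma+\half+n_+)-\half$, so for any $\alpha,\beta$
\begin{equation}\label{Zminus}
Z_{-1}(\alpha,\beta,\sigma)=t^{\sigma+1/2}Z_0(\alpha+\half,\beta-\half,\sigma+\half),
\end{equation}
where both components of $\alpha$ and $\beta$ are shifted.

The weights are governed by the function
\[
\Phi_\alpha(u)=\frac{(q^{1/2\pm\sigma-u};q)_\infty}{(q^{\alpha_+-u},q^{\alpha_--u};q)_\infty}.
\]
It has a simple zero at each $p\in L$. We write $\Phi^\bullet_\alpha(p)$ for its value at
$p$ with the factor $1-q^{p-u}$ omitted. Along $a+\Z$, the ratio
$\Phi_\alpha(u+1)/\Phi_\alpha(u)$ tends at a geometric rate to $1$ at $-\infty$ and to
$q^{1-\alpha_+-\alpha_-}$ at $+\infty$. Thus
\begin{equation}\label{Phigrowth}
\Phi_\alpha(a+\nu)=O\bigl(|q^{1-\alpha_+-\alpha_-}|^{\nu^+}\bigr)\qquad(\nu\in\Z),
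\end{equation}
locally uniformly for $q^a\notin q^{\alpha_\pm+\Z}$.

\begin{lem}\label{lem:weight}
With $p,p'$ running over $P$ and $h,h'$ over $H$, we have
\[
\frac{W(X;\alpha,\beta,t)}{W(\emptyset;\alpha,\beta,t)}
=s^{n_+}t^{|X|}\prod_p\frac{\Phi_\beta(-p)}{\Phi^\bullet_\alpha(p)}
\prod_h\frac{\Phi_\alpha(-h)}{\Phi^\bullet_\beta(h)}\cdot
\frac{\prod_{p\ne p'}(1-q^{p-p'})\prod_{h\ne h'}(1-q^{h-h'})}
{\prod_{p,h}(1-q^{p+h})(1-q^{-p-h})}.
\]
\end{lem}

\begin{proof}
Let $\zeta$ be a formal variable and let $*$ denote the substitution
$\zeta\mapsto\zeta^{-1}$. Put $S_\lambda=\sum_{i\ge1}\zeta^{\lambda_i-i+1/2}$, the geometric
tail being summed to a rational function. We first check that
\begin{equation}\label{char}
\sum_{(i,j)\in\lambda}\zeta^{i+j-1-\lambda'_j-\mu_i}
+\sum_{(i,j)\in\mu}\zeta^{\lambda_i+\mu'_j-i-j+1}
=-S_\lambda S_\mu^*-\frac{\zeta}{(1-\zeta)^2}.
\end{equation}
Let $d$ exceed the lengths of $\lambda$ and $\mu$. Put $l_i=\zeta^{\lambda_i-i}$,
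$m_i=\zeta^{i-\mu_i}$, $l=\sum_{i\le d}l_i$, $m=\sum_{i\le d}m_i$. The boxes in row $i$ whose
column has length $k$ contribute a geometric progression, so $\zeta-1$ times the left side is
\[
\sum_{1\le i\le k\le d}\bigl(m_i(l_k-\zeta l_{k+1})+l_i(m_{k+1}-\zeta m_k)\bigr)
=(1-\zeta)lm+\zeta^{d+1}l-\zeta^{-d}m.
\]
Since $S_\lambda S_\mu^*=\bigl(l+\frac{\zeta^{-d}}{\zeta-1}\bigr)
\bigl(m-\frac{\zeta^{d+1}}{\zeta-1}\bigr)$, this proves \eqref{char}.

Given an integer combination of fractions $\zeta^a/(1-\zeta)^k$, expand it in increasing
powers as $\sum c_a\zeta^a$ and set
$\langle\sum c_a\zeta^a\rangle=\prod_{a\ne0}(1-q^a)^{c_a}$. This turns sums into products.
By genericity, $q^a\ne1$ for every exponent $a\neq0$ met below. By \eqref{char}, each factor in
\eqref{W} is of the form $E_{\lambda,\mu}(a)=\langle-\zeta^aS_\lambda S^*_\mu\rangle$. (When
$a=0$ we have $\lambda=\mu$, and the exponents on the left of \eqref{char} are hook lengths
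up to sign, so no factor is lost.) Put
\[
U_\alpha=\frac{\zeta^{\alpha_+}+\zeta^{\alpha_-}}{1-\zeta},\qquad
U=\frac{\zeta^{1/2+\sigma}+\zeta^{1/2-\sigma}}{1-\zeta}=-U^*,\qquad
Q=\sum_p\zeta^p-\sum_h\zeta^{-h}.
\]
Then $S:=\sum_\e\zeta^{\sigma_\e}S_{\lambda_\e}=Q-U$, and the product in \eqref{W} is the
bracket of
\[
SS^*+U_\alpha S^*-U_\beta S
=(U_\alpha+U_\beta-U)U+Q(U-U_\beta)-Q^*(U-U_\alpha)+QQ^*.
\]
The first term gives $W(\emptyset)$ and the last gives the last fraction in the lemma. The
middle terms give the factors $\Phi$, because $\langle\zeta^{-u}(U-U_\alpha)\rangle$ equals
$\Phi_\alpha(u)$ for $u\in-L$ and $\Phi^\bullet_\alpha(u)$ for $u\in L$.
\end{proof}

\subsection{The functions $f$ and $g$}\label{sec:fg}
From now on $\alpha,\beta$ are as in \eqref{ZT}. Fix a sign $\e$, which will label a row of
the solution, and put $\gamma=\alpha-e_\e$. Thus
$\gamma_\delta=-\theta_1+\delta(\theta_\infty-\e/2)$. Define
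\begin{align*}
f(u)&=\sum_{X\text{ of charge }0}W(X;\gamma,\beta,qt)\,
\frac{\prod_h(1-q^{-h-u})}{\prod_p(1-q^{p-u})},\\
g(u)&=\sum_{X\text{ of charge }-1}W(X;\gamma,\beta,qt)\,
\frac{\prod_p(1-q^{-p-u})}{\prod_h(1-q^{h-u})}.
\end{align*}
We say that a function $\varphi(u)$ has \emph{type} $\rho$ if
\begin{itemize}
\item it is meromorphic in $q^u\in\C^\times$, with at most simple poles, all in $q^L$;
\item for each $\rho'>\rho$ we have $\varphi(a+\nu)=O({\rho'}^{\,\nu^+})$ for $\nu\in\Z$,
locally uniformly for $q^a\notin q^{\pm\sigma+1/2+\Z}$.
\end{itemize}
The following estimate is proved in the Appendix.

\begin{lem}\label{lem:conv}
Put $\rho_1=\max(1,|q^{-2\theta_1}t|)$ and $\rho_t=\max(1,|q^{-2\theta_t}t|)$, and suppose that
$\rho_1,\rho_t<|q|^{-1}$. Then the series $\tau$, $f$ and $g$ converge absolutely, $f$ has type
$\rho_1$, and $g$ has type $|q|\rho_t$.
\end{lem}

The next proposition is the key step. All of its identities hold term by term.

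\begin{prop}\label{prop:match}
Let $\chi(u)=s\,(qt)^u$ on $\sigma+\half+\Z$ and $\chi(u)=(qt)^u$ on $-\sigma+\half+\Z$.
On both lattices
\begin{equation}\label{match}
(\Phi_\gamma f)(u)=\chi(u)\,(\Phi_\beta\, g)(-u).
\end{equation}
Moreover
\begin{equation}\label{values}
\frac{f(\gamma_\delta)}{(q^{1/2+\gamma_\delta\pm\sigma};q)_\infty}
=Z_0(\gamma+e_\delta,\beta,\sigma),\qquad
\frac{g(\beta_\delta)}{(q^{1/2+\beta_\delta\pm\sigma};q)_\infty}
=-q^{\beta_\delta}Z_{-1}(\gamma,\beta+e_\delta,\sigma).
\end{equation}
\end{prop}

\begin{proof}
Let $u=p\in L$. As $\Phi_\gamma(p)=0$, the left side of \eqref{match} receives contributions
only from configurations $(P\cup\{p\},H)$, where $p\notin P$. The right side receives
contributions only from configurations $(P,H)$ with $p\notin P$. By Lemma \ref{lem:weight},
\[
\frac{W(P\cup\{p\},H)}{W(P,H)}
=\chi(p)\frac{\Phi_\beta(-p)}{\Phi^\bullet_\gamma(p)}\cdot
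\frac{\prod_{p'\in P}(1-q^{p-p'})}{\prod_h(1-q^{h+p})}\cdot
\frac{\prod_{p'\in P}(1-q^{p'-p})}{\prod_h(1-q^{-h-p})},
\]
which says that the two contributions are equal. For $u=-h\in-L$ exchange the roles of
$(P,\gamma)$ and $(H,\beta)$. Adding $h$ to $H$ produces the factor $\chi(-h)^{-1}$, as required.

Replacing $\gamma$ by $\gamma+e_\delta$ multiplies $\Phi_\gamma(u)$ by $1-q^{\gamma_\delta-u}$
and divides $W(\emptyset)$ by $(q^{1/2+\gamma_\delta\pm\sigma};q)_\infty$. It therefore
multiplies $W(X)/W(\emptyset)$ by
\[
\frac{\prod_h(1-q^{\gamma_\delta+h})}{\prod_p(1-q^{\gamma_\delta-p})}
=(-q^{\gamma_\delta})^{\#H-\#P}\,q^{|X|}\,
\frac{\prod_h(1-q^{-h-\gamma_\delta})}{\prod_p(1-q^{p-\gamma_\delta})}.
\]
The factor $q^{|X|}$ changes $t$ to $qt$, and the first formula in \eqref{values} follows. The
second follows by the same exchange of roles, now with $\#P-\#H=-1$.
\end{proof}

\subsection{Connection formula}
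The connection matrix of \cite{JNS} is
\[
\B[\theta;a,b\,|\,q^u]_{\delta,\delta'}
=-\delta\,\frac{\vartheta(\half+\delta'a+\theta-\delta b)\,
\vartheta(\half+\delta'a+\theta+\delta b+u)}{\vartheta(2b)\,\vartheta(2\theta+u)}.
\]
It has period $1$ in each of $\theta,a,b,u$. Apply Weierstrass' identity
\[
\vartheta(c\pm d)\vartheta(c'\pm d')-\vartheta(c\pm d')\vartheta(c'\pm d)
=\vartheta(c'\pm c)\vartheta(d'\pm d)
\]
with $c=\half+\theta$, $c'=c+u$, $d=a-b$, $d'=a+b$. It gives the determinant, and hence the
inverse:
\begin{equation}\label{detB}
\det\B[\theta;a,b\,|\,q^u]=\frac{\vartheta(2a)\vartheta(u)}{\vartheta(2b)\vartheta(u+2\theta)},
\qquad
\B[\theta;a,b\,|\,x]^{-1}=\B[\theta;b,a\,|\,q^{-2\theta}/x].
\end{equation}
For $\varphi=1$ the next lemma is Watson's connection formula for ${}_2\phi_1$.

\begin{lem}\label{lem:conn}
Let $\gamma_\delta=-\theta+\delta b$ be any generic pair with $\vartheta(2b)\ne0$, and let
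$\varphi$ have type $\rho<|q^{-1-2\theta}|$. The row vector $M(x)$ with entries
\[
M_\delta(x)=\sum_{u\in-\delta\sigma+1/2+\Z}(\Phi_\gamma\varphi)(u)\,(q^{1+2\theta}x)^{-u}
\]
converges for $\rho<|x|<|q^{-1-2\theta}|$, and $M(x)=V(x)\,\B[\theta;\sigma,b\,|\,x]$. Here
$x^{\gamma_\delta}V_\delta(x)$ is single-valued and holomorphic for $\rho<|x|\le\infty$, and its
value at $\infty$ is
\[
q^{b^2-\sigma^2+(\theta+1/2)^2}\,(q,q^{1+2\delta b};q)_\infty\,
\frac{\varphi(\gamma_\delta)}{(q^{1/2+\gamma_\delta\pm\sigma};q)_\infty}.
\]
\end{lem}

\begin{proof}
Write $F=\Phi_\gamma\varphi$ and $q^\xi=q^{1+2\theta}x$. The zeros of $\Phi_\gamma$ cancel the
poles of $\varphi$, so $F$ has at most simple poles, at $q^u=q^{\gamma_\delta+k}$ with $k\ge0$.
Consider the sum over an arbitrary lattice,
\[
I(a)=\sum_{u\in a+\Z}F(u)q^{-\xi u}.
\]
By \eqref{Phigrowth}, for $x$ in the stated annulus it converges locally uniformly in $a$ off a
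discrete set. By the maximum principle it is meromorphic, with at most simple poles at
$q^a\in q^{\gamma_\pm+\Z}$. Put
\[
R_\delta=\lim_{a\to\gamma_\delta}(1-q^{\gamma_\delta-a})I(a)
=q^{-\xi\gamma_\delta}\left(
\frac{(q^{1/2-\gamma_\delta\pm\sigma};q)_\infty}{(q,q^{-2\delta b};q)_\infty}\,
\varphi(\gamma_\delta)+O(x^{-1})\right).
\]
The expression in parentheses is a power series in $x^{-1}$. It converges for $|x|>\rho$, by
Cauchy's estimate on small circles around the points $\gamma_\delta+k$. We claim that
\begin{equation}\label{pf}
I(a)=(q;q)_\infty^3\sum_\delta R_\delta\,
\frac{\vartheta(a-\gamma_\delta-\xi)}{\vartheta(a-\gamma_\delta)\,\vartheta(\xi)}.
\end{equation}
Both sides have period $1$, become functions of $q^a$ after multiplication by $q^{\xi a}$, and
have the same residues. So $q^{\xi a}$ times their difference is a holomorphic function $\psi$ of
$v=q^a\in\C^\times$ with $\psi(qv)=q^\xi\psi(v)$. Its Laurent expansion shows that $\psi=0$ when
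$q^\xi\notin q^\Z$. This proves \eqref{pf}.

Now set $a=\half-\delta'\sigma$ in \eqref{pf}. We obtain $M=V\B$ with
\[
V_\delta=\frac{(q;q)_\infty^3\,\vartheta(-2\delta b)}{\vartheta(\half+\gamma_\delta\pm\sigma)}R_\delta
=q^{2b^2+\delta b-\gamma_\delta^2-\sigma^2+1/4}\,
\frac{(q,q,q^{-2\delta b},q^{1+2\delta b};q)_\infty}
{(q^{1/2+\gamma_\delta\pm\sigma},q^{1/2-\gamma_\delta\pm\sigma};q)_\infty}R_\delta .
\]
Inserting the leading term of $R_\delta$ gives the value at $\infty$.
\end{proof}

\section{The $q$-Painlev\'e VI equation}

\subsection{Riemann problem}
This subsection sets up the linear problem of \cite{JS,JNS}. Put $\omega=\theta_1+\theta_t$ and
\[
x_1=q^{-2\theta_1-1}t,\qquad x_2=q^{-2\omega-1}t,\qquad x_3=q^{-1},\qquad x_4=q^{-2\theta_1-1}.
\]
We assume
\begin{align}
&|qx_i|<|x_j|\quad\text{for }(i,j)=(1,2),(1,3),(1,4),(2,4),(3,4),\label{range}\\
&x_i/x_j\notin q^\Z\quad\text{for }i\ne j.\label{gen3}
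\end{align}
The cases $(1,3)$ and $(2,4)$ of \eqref{range} are the hypothesis of Lemma \ref{lem:conv}. The
problem is to find $2\times2$ matrices $Y^\infty,Y^{0t},Y^0$ as follows.
\begin{enumerate}
\item They are holomorphic in $x$ over the respective domains
\begin{gather*}
D_\infty:\ |x|>\max(|qx_1|,|qx_3|),\qquad D_{0t}:\ |qx_1|<|x|<|x_4|,\\
D_0:\ 0<|x|<\min(|x_2|,|x_4|).
\end{gather*}
\item On the overlaps, $Y^\infty=Y^{0t}\B_1$ and $Y^{0t}=Y^0\B_2$, where
\[
\B_1=\B[\theta_1;\theta_\infty+\half,\sigma\,|\,qx_4/x],\qquad
\B_2=\B[\theta_t;\sigma+\half,\theta_0\,|\,qx_2/x]\begin{pmatrix}0&s\\1&0\end{pmatrix}.
\]
\item At $x=\infty$ and $x=0$ they have expansions
\begin{align*}
Y^\infty&=(I+Y_1(t)x^{-1}+\cdots)\operatorname{diag}(x^{-\theta_\infty},x^{\theta_\infty}),\\
Y^0&=(G(t)+G_1(t)x+\cdots)\operatorname{diag}(x^{\theta_0},x^{-\theta_0})\,x^{-\omega}.
\end{align*}
\end{enumerate}
Remark \ref{rem:generic} compares these hypotheses with those of \cite{JNS}. A bar above or below
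a function of $t$ means that it is evaluated at $qt$ or $t/q$. Whenever a shifted time occurs,
the hypotheses are imposed at that time too.

\begin{lem}\label{lem:lax}
There is at most one solution. For a solution we have $\det G=\kappa^{-1}$, where
\[
\kappa=-s\,\frac{\vartheta(2\theta_\infty)}{\vartheta(2\theta_0)}\,q^{2\omega^2+\omega}\,t^{-2\theta_t}.
\]
The matrices $A(x,t)=Y^\infty(qx,t)Y^\infty(x,t)^{-1}$ and
$B(x,t)=Y^\infty(x,qt)Y^\infty(x,t)^{-1}$ have the form
\begin{equation}\label{AB}
A=\frac{A_2x^2+A_1x+A_0}{(x-x_1)(x-x_3)},\qquad
\underline B=\frac{xI+\underline{B_0}}{x-x_2},\qquad
A\underline B=\frac{A_2x+C_0}{x-x_3},
\end{equation}
with $A_2=\operatorname{diag}(q^{-\theta_\infty},q^{\theta_\infty})$ and
\begin{equation}\label{Adata}
A(0,t)=q^{-\omega}G\operatorname{diag}(q^{\theta_0},q^{-\theta_0})G^{-1},\qquad
\det A=\frac{(x-x_2)(x-x_4)}{(x-x_1)(x-x_3)}.
\end{equation}
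\end{lem}

\begin{proof}
Let $\Sigma_i^-=\{q^kx_i\mid k\ge1\}$ and $\Sigma_i^+=\{q^{-k}x_i\mid k\ge0\}$. By \eqref{detB},
the matrices $\B_2,\B_2^{-1},\B_1,\B_1^{-1}$ and their determinants have at most simple poles, on
$x_1q^\Z,x_2q^\Z,x_3q^\Z,x_4q^\Z$ respectively. Use (2) to continue $Y^\infty$ and $Y^0$ to all
$x\ne0$. By \eqref{range},
\[
\Sigma_3^+\subset D_\infty,\quad\Sigma_1^+\subset D_\infty\cup D_{0t},\quad
\Sigma_2^-\subset D_0,\quad\Sigma_4^-\subset D_0\cup D_{0t}.
\]
So $Y^\infty$ and its determinant have at most simple poles, on $\Sigma_1^-\cup\Sigma_3^-$. The
same holds for $Y^0$ with $\Sigma_2^+\cup\Sigma_4^+$. Taking determinants in (2) gives
\[
\frac{(qx_1/x,qx_3/x;q)_\infty}{(qx_2/x,qx_4/x;q)_\infty}\det Y^\infty
=\kappa\,x^{2\omega}\frac{(x/x_2,x/x_4;q)_\infty}{(x/x_1,x/x_3;q)_\infty}\det Y^0 .
\]
The two sides have no pole in common, so both equal $1$. This gives $\det G$ and $\det A$. It also
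shows that $(Y^\infty)^{-1}$ and $(Y^0)^{-1}$ have at most simple poles, on
$\Sigma_2^-\cup\Sigma_4^-$ and $\Sigma_1^+\cup\Sigma_3^+$ respectively.

Since $\B_1,\B_2$ are invariant under $x\mapsto qx$ and $t\mapsto qt$, each of $A$, $\underline B$,
$A\underline B$ can be computed from $Y^0$ as well as from $Y^\infty$. Intersecting the two lists
of possible poles leaves $\{x_1,x_3\}$, $\{x_2\}$ and $\{x_3\}$ respectively. With (3) this gives
\eqref{AB} and $A(0,t)$. In the same way the ratio of two solutions has no poles, so it equals $I$.
\end{proof}

The unknowns $y,z,w$ are defined by
\begin{equation}\label{yzw}
A(x,t)_{+-}=\frac{q^{\theta_\infty}w\,(x-y)}{(x-x_1)(x-x_3)},\qquad
A(y,t)_{++}=\frac{y-x_2}{qz\,(y-x_3)}.
\end{equation}

\begin{prop}[\cite{JS}]\label{prop:JS}
For matrices satisfying \eqref{AB} and \eqref{Adata}, the relation $A(x,qt)B(x,t)=B(qx,t)A(x,t)$
implies the $q$PVI equation
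\begin{equation}\label{qPVI}
\frac{y\overline y}{x_3x_4}
=\frac{(\overline z-q^{-\omega-\theta_0}t)(\overline z-q^{-\omega+\theta_0}t)}
{(\overline z-q^{\theta_\infty-1})(\overline z-q^{-\theta_\infty})},\qquad
qz\overline z=\frac{(y-x_1)(y-x_2)}{(y-x_3)(y-x_4)}.
\end{equation}
\end{prop}

The matrices used in \cite{JS} are $(x-x_1)(x-x_3)A$ and $xB/(x-qx_1)$; these scalar factors cancel
from the compatibility relation. For a solution of the Riemann problem that relation holds by the
definition of $A$ and $B$.

\begin{lem}\label{lem:read}
Put $\eta=Y_1(t)_{+-}$. Then
\begin{gather*}
w=q^{-1}(1-q^{1-2\theta_\infty})\eta,\qquad
z=\frac{\eta-\underline\eta}{q^{\theta_\infty}\eta-q^{1-\theta_\infty}\underline\eta},\\
wy=x_1x_3\,q^{-\omega-\theta_\infty}(q^{\theta_0}-q^{-\theta_0})\,\kappa\,G_{++}G_{+-}.
\end{gather*}
\end{lem}

\begin{proof}
The coefficients of $x^{-1}$ in the $(+,-)$ entries of \eqref{AB} at $x=\infty$ give
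\[
q^{\theta_\infty}w=(q^{\theta_\infty-1}-q^{-\theta_\infty})\eta,\qquad
(\underline{B_0})_{+-}=\eta-\underline\eta,\qquad
(C_0)_{+-}=q^{\theta_\infty-1}\eta-q^{-\theta_\infty}\underline\eta .
\]
At $x=y$ we have $(A\underline B)_{+-}=A_{++}\underline B_{+-}$, that is,
$qz\,(C_0)_{+-}=(\underline{B_0})_{+-}$. The formula for $wy$ is the $(+,-)$ entry of $A(0,t)$ in
\eqref{Adata}.
\end{proof}

\subsection{Construction of the solution}
The four tau functions are
\begin{alignat*}{2}
\tau_1&=\tau(\theta_\infty,\theta_0,\sigma),&\qquad
\tau_2&=\tau(\theta_\infty-1,\theta_0,\sigma),\\
\tau_3&=\tau(\theta_\infty-\half,\theta_0+\half,\sigma+\half),&\qquad
\tau_4&=\tau(\theta_\infty-\half,\theta_0-\half,\sigma-\half).
\end{alignat*}
We write $T_1,\dots,T_4$ for the corresponding values of $T$.

\begin{thm}\label{thm:main}
Assume \eqref{gen1}, \eqref{gen2}, \eqref{range} and \eqref{gen3}. The series
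$\tau_1,\dots,\tau_4$ converge, and the Riemann problem has a unique solution whenever
$\tau_1\ne0$. As meromorphic functions of $t$, the quantities defined by \eqref{yzw} are
\begin{gather}
y=q^{-2\theta_1-1}t\,\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad
z=\frac{\underline{\tau_1}\tau_2-\tau_1\underline{\tau_2}}
{q^{\theta_\infty}\underline{\tau_1}\tau_2-q^{1-\theta_\infty}\tau_1\underline{\tau_2}},\label{yz}\\
w=q^{-1}(1-q^{1-2\theta_\infty})\frac{\Gamma_q(2\theta_\infty)}{\Gamma_q(2-2\theta_\infty)}\,
\frac{\tau_2}{\tau_1}.\label{w}
\end{gather}
In particular, the functions \eqref{yz} solve the $q$PVI equation \eqref{qPVI}.
\end{thm}

\begin{proof}
We construct the row with index $\e$. Let $\gamma,f,g$ be as in Section \ref{sec:fg}, and apply
Lemma \ref{lem:conn} twice.

First take $\varphi=f$ and $(\theta,b)=(\theta_1,\theta_\infty-\e/2)$. We get a row vector $M(x)$
on $D_\infty\cap D_{0t}$ and a row vector $V(x)$ on $D_\infty$. By \eqref{detB} and periodicity
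in $b$,
\[
V=M\B_1 .
\]
Next take $\varphi=g$ and $(\theta,b)=(\theta_t-\half,\theta_0)$, which corresponds to the pair
$\beta$, and use the variable $\tilde x=qx_2/x$. We get $\tilde M(\tilde x)$ for
$x\in D_0\cap D_{0t}$ and $\tilde V(\tilde x)$ for $x\in D_0$. Both overlaps are nonempty by
\eqref{range}, which is the condition on the type in Lemma \ref{lem:conn}.

Since $(qt)^u(q^{1+2\theta_1}x)^{-u}=(q^{2\theta_t}\tilde x)^{u}$, relation \eqref{match} says that
$M_+(x)=\tilde M_-(\tilde x)$ and $M_-(x)=s\tilde M_+(\tilde x)$, term by term. Up to a power of
$x$ these are Laurent series. They converge on both overlaps, hence on all of $D_{0t}$. From the
definition,
$\B[\theta_t-\half;\sigma,\theta_0\,|\,\tilde x]=-\B[\theta_t;\sigma+\half,\theta_0\,|\,\tilde x]$.
Hence
\[
M=-\tilde V\B_2 .
\]

Define row $\e$ of $Y^\infty$, $Y^{0t}$, $Y^0$ to be $k_\e^{-1}x^{-\theta_1-1/2}$ times $V$, $M$,
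$-\tilde V$ respectively, where
\[
k_\e=q^{(\theta_\infty-\e/2)^2-\sigma^2+(\theta_1+1/2)^2}\,
(q,q^{2\e\theta_\infty};q)_\infty\,Z_0(\alpha,\beta,\sigma).
\]
This constant is nonzero when $\tau_1\neq0$. Conditions (1) and (2) hold by construction. By
Lemma \ref{lem:conn} and \eqref{values},
\begin{align*}
Y^\infty_{\e\delta}&=x^{-\delta\theta_\infty+(\e\delta-1)/2}
\left(\frac{(q^{1-\e\delta+2\delta\theta_\infty};q)_\infty}{(q^{2\e\theta_\infty};q)_\infty}\,
\frac{Z_0(\alpha-e_\e+e_\delta,\beta,\sigma)}{Z_0(\alpha,\beta,\sigma)}+O(x^{-1})\right),\\
Y^0_{\e\delta}&=x^{\delta\theta_0-\omega}
\left(k_\e^{-1}q^{\theta_0^2-\sigma^2+\theta_t^2}\,x_2^{-\beta_\delta}\,
(q,q^{1+2\delta\theta_0};q)_\infty\,Z_{-1}(\alpha-e_\e,\beta+e_\delta,\sigma)+O(x)\right).
\end{align*}
Thus (3) holds too, and the Riemann problem is solved.

Now take $\e=+$ and substitute \eqref{ZT} and \eqref{Zminus}. We find
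\begin{align*}
\eta&=\frac{(q^{2-2\theta_\infty};q)_\infty}{(q^{2\theta_\infty};q)_\infty}\,\frac{T_2}{T_1}
=\frac{\Gamma_q(2\theta_\infty)}{\Gamma_q(2-2\theta_\infty)}\,\frac{\tau_2}{\tau_1},\\
G_{+\delta}&=q^{\theta_0^2-\theta_\infty^2+\theta_\infty-\omega^2+\delta\theta_0(1+2\omega)}\,
t^{\theta_t}\,\frac{(q^{1+2\delta\theta_0};q)_\infty}{(q^{2\theta_\infty};q)_\infty}\,
\frac{T(\theta_\infty-\half,\theta_0+\tfrac\delta2,\sigma+\half)}{T_1},
\end{align*}
where the second form of $\eta$ uses \eqref{tauT}. Lemma \ref{lem:read} now gives the formulas for
$z$ and $w$.

The last numerator in $G_{+\delta}$ is $T_3$ for $\delta=+$. For $\delta=-$ it is $s^{-1}T_4$, as
one sees by shifting $n$ in \eqref{tau}. Writing out the theta functions in $\kappa$ gives
\[
(q^{\theta_0}-q^{-\theta_0})\kappa
=s\,q^{2\omega^2+\omega+2\theta_\infty^2-\theta_\infty-2\theta_0^2}\,t^{-2\theta_t}\,
\frac{(q^{2\theta_\infty},q^{1-2\theta_\infty};q)_\infty}{(q^{1\pm2\theta_0};q)_\infty}.
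\]
So by Lemma \ref{lem:read},
\[
wy=x_1x_3\,\frac{(q^{1-2\theta_\infty};q)_\infty}{(q^{2\theta_\infty};q)_\infty}\,
\frac{T_3T_4}{T_1^2}=w\,x_1\,\frac{T_3T_4}{T_1T_2}.
\]
The prefactors in \eqref{tauT} cancel in this ratio, and we obtain the formula for $y$. The last
assertion is Proposition \ref{prop:JS}.
\end{proof}

\begin{rem}\label{rem:generic}
The estimate in the Appendix is locally uniform in $t$ and the $\theta$'s, and the terms of
\eqref{tau} are entire in the $\theta$'s. By the maximum principle, $\tau$ therefore converges and
is holomorphic on the whole region $\rho_1,\rho_t<|q|^{-1}$, provided only that
$\vartheta(2\sigma)\ne0$. By analytic continuation, \eqref{yz} solves \eqref{qPVI} without the
remaining inequalities in \eqref{range}.

In \cite{JNS} it is assumed that $R_1=\max_i|qx_i|$ is less than $R_2=\min_j|x_j|$, which implies
\eqref{range}. The domains used there are $|x|>R_1$, $R_1<|x|<R_2$ and $|x|<R_2$, and they are
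contained in ours. The determinant identity in the proof of Lemma \ref{lem:lax} shows that any
solution is invertible on these smaller domains. It is therefore unique, and is the restriction
of ours.

In that setting \eqref{gen2} and \eqref{gen3} may be dropped. Indeed, once the powers of $x$ are
removed, the problem is a Birkhoff factorization with trivial diagonal part on a circle in
$R_1<|x|<R_2$. The loops having such a factorization form an open set, on which the factors vary
continuously \cite[Theorem 8.1.2]{PS}. So \eqref{yz} and \eqref{w} extend by continuity to all
parameters for which the problem is solvable and both sides are defined.
\end{rem}

\appendix
\section{Convergence}

We prove Lemma \ref{lem:conv}. Put $r=|q|$, $c_1=|q^{-2\theta_1}t|$ and $c_t=|q^{-2\theta_t}t|$, so
that $c_1r<1$ and $c_tr<1$. Call $k$ the height of the point $\pm\sigma+\half+k\in L$. List $P$ as
$p_1,\dots,p_m$ with heights $k_1\ge\dots\ge k_m$, and $H$ as $h_1,\dots,h_n$ with heights
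$l_1\ge\dots\ge l_n$. Here $n=m$ for $f$ and $n=m+1$ for $g$. Let $u=a+\nu$, with $a$ in a compact
set on which $q^a\notin q^{\pm\sigma+1/2+\Z}$. The constants below do not depend on $X$ or $\nu$.

Every binomial that occurs has the form $1-q^{v+j}$, with $v$ bounded and $j\in\Z$, and its modulus
lies between two constant multiples of $\max(1,r^j)$. As in \eqref{Phigrowth}, the one-particle
factors in Lemma \ref{lem:weight} for $W(X;\gamma,\beta,qt)$, with the powers of $s$ and $qt$
included, are $O(c_1^{k_i})$ and $O((c_tr)^{l_j})$. A pair $p_i,p_{i'}$ with $i<i'$ contributes
$O(r^{k_{i'}-k_i})$, and likewise for $H$. A pair $p_i,h_j$ contributes $O(r^{k_i+l_j})$. Hence
\[
|W(X;\gamma,\beta,qt)|\le C^{n^2+1}\prod_{i=1}^m(c_1r^{2i-1+n-m})^{k_i}
\prod_{j=1}^n(c_tr^{2j+m-n})^{l_j}.
\]
For $p,h\in L$ of heights $k,l$ we also have
\[
\frac{1-q^{-h-u}}{1-q^{p-u}}=O\bigl(r^{-l-\min(k,\nu^+)}\bigr),\qquad
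\frac1{1-q^{h-u}}=O\bigl(r^{\nu^+-\min(l,\nu^+)}\bigr).
\]
In $f$, pair $h_i$ with $p_i$. In $g$, pair $p_i$ with $h_{i+1}$ and leave $h_1$ single. Except for
$p_1$ in $f$ and $h_1$ in $g$, bound each minimum by the height. With a larger $C$, put
\[
\Omega(X)=C^{n^2+1}\,r^{\sum_j(j-1)l_j}\prod_i(c_1r)^{k_i}\prod_j(c_tr)^{l_j}.
\]
Then the terms of $f$ and $g$ are bounded respectively by
\[
\Omega(X)\,r^{-\min(k_1,\nu^+)}\qquad\text{and}\qquad
\Omega(X)\,r^{\nu^+-\min(l_1,\nu^+)},
\]
where $k_1=0$ if $P$ is empty.

For $1\le\rho\le r^{-1}$ we have $r^{-\min(k,\nu^+)}\le\rho^{\nu^+}(\rho r)^{-k}$. Choose
$\rho>\rho_1$ for $f$ and $\rho>\rho_t$ for $g$. This extracts the factor $\rho^{\nu^+}$,
respectively $(r\rho)^{\nu^+}$, and replaces one ratio in $\Omega$ by $c_1/\rho<1$, respectively
$c_t/\rho<1$. For fixed $n$ the geometric factors have sum at most $C^{n+1}$. Each height occurs
at most twice in $H$, so $l_j\ge(n-j-1)/2$ and
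\[
\sum_j(j-1)l_j\ge n^3/12-O(n^2).
\]
The sum over $n$ therefore converges, which gives the required growth bounds.

Each term of $f$ and $g$ is rational in $q^u$, and its poles in $\C^\times$ are simple and lie in
$q^L$. By the maximum principle the sums are meromorphic with poles of the same kind. Finally, by
\eqref{values} with $\delta=\e$, the series $\tau$ is term by term a multiple of $f(\gamma_\e)$, so
it converges as well. \qed

\begin{thebibliography}{JNS}

\bibitem[BS]{BS} M.~Bershtein and A.~Shchechkin,
Bilinear equations on Painlev\'e $\tau$ functions from CFT,
Comm. Math. Phys. \textbf{339} (2015), 1021--1061.

\bibitem[B]{B} A.~Borodin,
Riemann--Hilbert problem and the discrete Bessel kernel,
Int. Math. Res. Not. (2000), no.~9, 467--494.

\bibitem[BoS]{BoS} A.~Borodin and E.~Strahov,
Averages of characteristic polynomials in random matrix theory,
Comm. Pure Appl. Math. \textbf{59} (2006), 161--253.

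\bibitem[DR]{DR} H.~Desiraju and P.~Roffelsen,
A tau function for $q$-Painlev\'e VI as a Fredholm determinant,
arXiv:2608.03345.

\bibitem[FM]{FM} G.~Felder and M.~M\"uller-Lennert,
Analyticity of Nekrasov partition functions,
arXiv:1709.05232.

\bibitem[GIL]{GIL} O.~Gamayun, N.~Iorgov and O.~Lisovyy,
Conformal field theory of Painlev\'e VI,
J. High Energy Phys. (2012), no.~10, 038.

\bibitem[G]{G} P.~Gavrylenko,
Riemann--Hilbert problems, Fredholm determinants, explicit combinatorial expansions, and
connection formulas for the general $q$-Painlev\'e III$_3$ tau functions,
arXiv:2501.01419.

\bibitem[GL]{GL} P.~Gavrylenko and O.~Lisovyy,
Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions,
Comm. Math. Phys. \textbf{363} (2018), 1--58.

\bibitem[ILT]{ILT} N.~Iorgov, O.~Lisovyy and J.~Teschner,
Isomonodromic tau-functions from Liouville conformal blocks,
Comm. Math. Phys. \textbf{336} (2015), 671--694.

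\bibitem[IN]{IN} M.~Ito and M.~Noumi,
Connection formula for the Jackson integral of type $A_n$ and elliptic Lagrange interpolation,
SIGMA \textbf{14} (2018), 077.

\bibitem[JLN]{JLN} S.~Jeong, N.~Lee and N.~Nekrasov,
Intersecting defects in gauge theory, quantum spin chains, and Knizhnik--Zamolodchikov equations,
J. High Energy Phys. (2021), no.~10, 120.

\bibitem[JNS]{JNS} M.~Jimbo, H.~Nagoya and H.~Sakai,
CFT approach to the $q$-Painlev\'e VI equation,
J. Integrable Syst. \textbf{2} (2017); arXiv:1706.01940.

\bibitem[JS]{JS} M.~Jimbo and H.~Sakai,
A $q$-analog of the sixth Painlev\'e equation,
Lett. Math. Phys. \textbf{38} (1996), 145--154.

\bibitem[N]{N} H.~Nagoya,
On $q$-isomonodromic deformations and $q$-Nekrasov functions,
arXiv:2004.13916.

\bibitem[NY]{NY} H.~Nakajima and K.~Yoshioka,
Instanton counting on blowup. I,
Invent. Math. \textbf{162} (2005), 313--355.

\bibitem[PS]{PS} A.~Pressley and G.~Segal,
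\emph{Loop Groups}, Oxford University Press, 1986.

\bibitem[St]{St} A.~Stoyan,
Blowup relations and $q$-Painlev\'e VI,
arXiv:2509.10938.

\end{thebibliography}
\end{document}
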